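\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scheduler}[theorem]{Scheduler}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathsf{C}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\eve}{\mathsf{eve}}
\newcommand{\nev}{\mathsf{nev}}
\setlist{nosep}

\title{Giving Up on a Parallel Implementation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Serial Parallel Decision Problem (SPDP) asks an online scheduler to pick, for each arriving task, either a serial implementation or a parallel one that costs more work. The scheduler may have to commit to its choice \defn{instantly}, \defn{eventually}, or \defn{never}. Sheffield and Westover [ITCS'25] separated these models in the massively parallel regime, proving that the optimal competitive ratios are $2$, a number in $[1.618,1.678]$, and a number in $[1.366,1.5]$, respectively. Jeang and Podolskii (2026) showed that the last two are $\phi\approx1.618$ and $1.5$.

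We give a short, self-contained proof of all of these bounds. The main step is one inequality about sets of tasks, which makes no reference to an online schedule. Applied to the last tasks run in parallel, it gives the ratio $1.5$ directly, and it gives $1.678$ and $\phi$ by one further argument with three brief cases. The ratio $2$ comes from a geometric series, for any number of processors.
\end{abstract}

\section{Introduction}
\subsection{Background}

Parallelizing a task makes it finish sooner, but uses processor time that later tasks may need. Kuszmaul and Westover~\cite{KW} modeled this tension by the \defn{Serial Parallel Decision Problem (SPDP)}: tasks arrive over time, each with a serial and a perfectly parallel implementation, and the scheduler tries to finish all of them as early as it can. The difficulty depends on when a choice of implementation becomes binding:
\begin{enumerate}[label=\alph*)]
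\item when the task arrives, for an \defn{instantly-committing} scheduler;
\item when the task starts, for an \defn{eventually-committing} scheduler;
\item not at all, for a \defn{never-committing} scheduler, which may restart a task from scratch.
\end{enumerate}

Sheffield and Westover~\cite{SW} studied the \defn{massively parallel regime}, in which processors far outnumber tasks. Their main theorem is that the three models have different optimal competitive ratios there, lying in the ranges shown in Table~\ref{tab}. Jeang and Podolskii~\cite{JP} later found the exact values.

\subsection{This Work}

We give a simpler proof of the theorem of~\cite{SW}, in the sharp form due to~\cite{JP}. Throughout, $\phi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:main}
In the massively parallel regime, the optimal competitive ratios of deterministic instantly-, eventually- and never-committing schedulers are $2$, $\phi$ and $3/2$, respectively. Moreover, an instantly-committing scheduler achieves ratio $2$ for every number of processors.
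\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Model} & \textbf{Range in \cite{SW}} & \textbf{Optimum} & \textbf{Upper bound} & \textbf{Lower bound}\\ \hline
Instantly-committing & $2$ & $2$ & Thms.~\ref{thm:ins}, \ref{thm:spdp} & Prop.~\ref{lb:ins}\\ \hline
Eventually-committing & $[1.618,1.678]$ & $\phi$ \cite{JP} & Thm.~\ref{thm:eve} & Prop.~\ref{lb:eve}\\ \hline
Never-committing & $[1.366,1.5]$ & $3/2$ \cite{JP} & Thm.~\ref{thm:nev} & Prop.~\ref{lb:nev}\\ \hline
\end{tabular}
\caption{The known ratios, and where each bound is proved below.}\label{tab}
\end{table}

The earlier analyses of eventually-committing schedulers start at the moment when the optimum of the tasks seen so far reaches a fixed fraction of its final value. They must then control which tasks are running or waiting at that moment, and which can start afterwards. In~\cite{SW} this takes seven claims, and the never-committing scheduler needs a separate argument. The proof in~\cite{JP} must also track how long each kind of task can be delayed.

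We start instead from the task that finishes last, and look only at the uninterrupted block of high-priority parallel work leading up to it. The last task never qualified to run in serial. This one fact bounds the size of the whole block by $3-\rho$ times the optimum, where $\rho$ is the target ratio (Lemma~\ref{lem:key}). A never-committing scheduler begins the block as soon as its first task arrives, so it achieves the solution $3/2$ of $\rho=3-\rho$. An eventually-committing scheduler may begin the block late, but a single task is responsible for the delay.

\subsection{Related Work}

The results above are not new; our contribution is the analysis. The schedulers in Sections~\ref{sec:ins}, \ref{sec:nev} and~\ref{sec:spdp} are those of~\cite{SW}, as is the case $\delta=0$ of the scheduler in Section~\ref{sec:eve}. We also take several ideas from their proofs: bounding work by the optimum of a prefix, grouping tasks by scale, using a waiting task to show that the optimum grows slowly, and treating large and small misplaced tasks separately.

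The idea of holding a task until a fixed fraction of its parallel running time has elapsed since time $0$ is due to Jeang and Podolskii~\cite{JP}. They use the fraction $1/\phi$. We use $1/\phi^2$, which is small enough that a crude bound on idle time suffices. The lower bound $3/2$ is also theirs; our proof of it is an adaptive version of an example in~\cite[Appendix A]{SW}. The lower bounds $2$ and $\phi$, and their constructions, come from~\cite{KW}. Examining a final busy period and summing over doubling scales are both standard techniques in online scheduling. No result from these papers is used without proof.

\subsection{Open Questions}

Two questions raised in~\cite{SW} are not addressed by our argument.

\begin{question}
Can the ratios $\phi$ and $3/2$ be achieved for every number of processors?
\end{question}

Lemma~\ref{lem:key} remains true in that setting, but it does not account for the work spent on serial tasks.

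\begin{question}
Does randomization improve any of the three ratios?
\end{question}

\section{Preliminaries}
\subsection{The One-Fast-Many-Slow Decision Problem}

There is one \defn{fast machine} and an unlimited supply of \defn{slow machines}. The input is a finite sequence of tasks $\tau_i=(\sigma_i,\pi_i,t_i)$, called a \defn{task arrival process (TAP)}. Task $\tau_i$ is revealed at time $t_i\ge0$. From then on, it needs either $\sigma_i\in(0,\infty]$ units of time on a slow machine or $\pi_i\in(0,\infty)$ units on the fast machine. A machine runs one task at a time, and may pause a task and resume it later.

An instantly-committing scheduler fixes the machine of $\tau_i$ at time $t_i$, and an eventually-committing scheduler fixes it on starting $\tau_i$. A never-committing scheduler may also move a task to another machine, losing all progress on it. A scheduler is \defn{$\rho$-competitive} if, on every TAP, it finishes all tasks by time $\rho\,\C_\opt$, where $\C_\opt$ is the earliest completion time achievable offline.

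\subsection{Connection to the SPDP}

In the SPDP there are $p$ identical processors. The serial implementation of $\tau_i$ has work $\sigma_i$ and can use one processor at a time. The parallel implementation has work $p\pi_i\ge\sigma_i$ and can be spread over the processors arbitrarily. When $p$ is much larger than the number of tasks, each task can be given a processor of its own at negligible cost, and the other processors together act as a fast machine. As in~\cite{SW,JP}, the massively parallel regime therefore means the One-Fast-Many-Slow problem. We work with that problem until Section~\ref{sec:spdp}.

\subsection{Notation}

Let $\C^t$ be the optimal completion time of the tasks that arrive by time $t$. It is known to the scheduler at time $t$, is nondecreasing in $t$, and is at most $\C_\opt$. For each task put
\[
c_i=\C^{t_i},\qquad d_i=t_i+\sigma_i .
\]
We call $c_i$ the \defn{level} of $\tau_i$. Note that $t_i<c_i\le\C_\opt$, and that no slow machine can finish $\tau_i$ before time $d_i$. For a set $J$ of tasks, $\pi_J$ is the sum of their $\pi_i$, and $a_J$ is their earliest arrival time.

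Given a target ratio $\rho>1$, task $\tau_i$ \defn{passes the slow test} at time $t$ if
\[
t+\sigma_i\le\rho\,\C^t .
\]
A task started on a slow machine at such a time finishes by $\rho\,\C_\opt$. A task is \defn{heavy} if it fails the test on arrival, that is, if $d_i>\rho c_i$. Our schedulers run only heavy tasks on the fast machine. They change state finitely many times, so it makes sense to speak of what they do just before a given time.

The following observation is our source of lower bounds on the optimum.

\begin{lemma}\label{lem:load}
Let $J$ be a nonempty set of tasks with $c_i\le x<d_i$ for all $\tau_i\in J$. Then $a_J+\pi_J\le x$.
\end{lemma}
\begin{proof}
Let $t$ be the latest arrival time in $J$. An optimal schedule for the tasks arriving by time $t$ ends at $\C^t\le x$. It cannot use a slow machine for any task of $J$, so it runs all of $J$ on the fast machine between times $a_J$ and $x$.
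\end{proof}

In particular, every heavy task satisfies
\begin{equation}\label{eq:single}
t_i+\pi_i\le c_i<d_i/\rho .
\end{equation}

\section{A $2$-Competitive Instantly-Committing Scheduler}\label{sec:ins}

In this section $\rho=2$.

\begin{scheduler}[$\ins$]
When a task arrives:
\begin{itemize}
\item If it is heavy, append it to the fast machine's first-in-first-out queue.
\item If it is not, start it on a slow machine.
\end{itemize}
\end{scheduler}

\begin{lemma}\label{lem:double}
Let $J$ be a nonempty set of heavy tasks of level at most $x$. Then $a_J+\pi_J\le2x$.
\end{lemma}
\begin{proof}
For $j\ge0$, consider the tasks of $J$ with level in $(x/2^{j+1},x/2^j]$. They have $d_i>x/2^j$. So if there are any, their total work is at most $x/2^j-a_J$, by Lemma~\ref{lem:load}. Sum over the nonempty classes, of which there is at least one.
\end{proof}

\begin{theorem}\label{thm:ins}
$\ins$ is $2$-competitive.
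\end{theorem}
\begin{proof}
Tasks on slow machines finish by $2\C_\opt$. Let $J$ be the set of tasks run in the fast machine's last busy period, if it has one. That period begins at $a_J$ and ends at $a_J+\pi_J$, which is at most $2\C_\opt$ by Lemma~\ref{lem:double}.
\end{proof}

\section{A $\phi$-Competitive Eventually-Committing Scheduler}\label{sec:eve}

The scheduler has two parameters, the target ratio $\rho$ and a delay $\delta\ge0$. A task is \defn{waiting} if it has arrived and has not been started. Ties are broken by any fixed rule.

\begin{scheduler}[$\eve_{\rho,\delta}$]
At each time $t$, do the following in order:
\begin{itemize}
\item Start every waiting task that passes the slow test on a slow machine.
\item If the fast machine is free, let $\tau_k$ be the waiting task with the largest $d_k$, if any. Provided that $t\ge\delta\pi_k$, start $\tau_k$ on the fast machine and run it to completion.
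\end{itemize}
\end{scheduler}

The next lemma does most of the work, both here and in Section~\ref{sec:nev}. It bounds the size of a set of heavy tasks in which the task of lowest priority keeps failing the slow test.

\begin{lemma}\label{lem:key}
Suppose that $\C_\opt=1$ and $3/2\le\rho\le2$. Let $J$ be a set of heavy tasks, and let $\tau_*\in J$ minimize $d_i$. Suppose that
\begin{equation}\label{eq:fail}
t_i+\sigma_*>\rho c_i\qquad\text{for every $\tau_i\in J$ with $t_i>t_*$.}
\end{equation}
Then at least one of the following holds:
\[
\textup{(A)}\quad a_J+\pi_J\le1;\qquad\qquad
\textup{(B)}\quad d_*\le1\ \text{ and }\ a_J+\pi_J\le3-\rho-t_* .
\]
\end{lemma}
\begin{proof}
Write $d=d_*$. Let $J_0$ consist of the tasks of $J$ with level less than $d$. It contains $\tau_*$, and since levels are nondecreasing in time, its tasks arrive before all other tasks of $J$. Lemma~\ref{lem:load}, with $x$ the largest level in $J_0$, gives
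\[
a_J+\pi_{J_0}\le\min(d,1).
\]
If $J=J_0$, this is (A). Otherwise, for $j\ge1$ let $J_j$ consist of the tasks of $J$ with level in $[\rho^{j-1}d,\rho^jd)$, and let $J_k$ be the last nonempty class. Put $y=\rho^{k-1}d$. Levels are at most $1$, so $d\le y\le1$.

Let $J_j$ be nonempty, with $j\ge1$. Its tasks are heavy, so they have $d_i>\rho^jd$, and by~\eqref{eq:fail} they arrive after time $\rho^jd-\sigma_*$. Lemma~\ref{lem:load}, with $x=\min(\rho^jd,1)$, gives
\[
\pi_{J_j}\le\min(\rho^jd,1)-\rho^jd+\sigma_* .
\]
Hence $\pi_{J_j}\le d$ for $1\le j<k$, and $\pi_{J_k}\le1-\rho y+d-t_*$. Adding up the classes,
\[
a_J+\pi_J\le(k+1)d+1-\rho y-t_* .
\]
By Bernoulli's inequality $\rho^{k-1}\ge1+(k-1)/2$, that is, $(k+1)d\le2y$. Thus $a_J+\pi_J\le1+(2-\rho)y-t_*\le3-\rho-t_*$, which is (B).
\end{proof}

\begin{theorem}\label{thm:eve}
The scheduler $\eve_{\rho,\delta}$ is $\rho$-competitive whenever $\phi\le\rho\le2$, $0\le\delta\le1/2$, and
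\begin{equation}\label{eq:param}
\max\left(\frac{\delta}{\rho},\ \frac{1-\delta}{\rho^2}\right)\le2\rho-3 .
\end{equation}
In particular, $\eve_{\phi,1/\phi^2}$ is $\phi$-competitive.
\end{theorem}
\begin{proof}
For $\rho=\phi$ and $\delta=1/\phi^2$, all three quantities in~\eqref{eq:param} equal $1/\phi^3$, so the first statement implies the second.

Scale time so that $\C_\opt=1$. Tasks on slow machines finish by time $\rho$. Let $\tau_*$ be the last task run on the fast machine, if there is one, and let $T$ be its finishing time. We must show that $T\le\rho$. Note that $1+1/\rho\le\rho$, because $\rho\ge\phi$.

Call a task \defn{major} if $d_i\ge d_*$ or $d_i>1$, and \defn{minor} otherwise. Every major task has a larger $d_i$ than every minor task. Let $[u,T)$ be the longest interval ending at $T$ throughout which the fast machine runs major tasks, and let $J$ be the set of tasks that it runs in this interval.

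One of (A) and (B) holds for $J$. Indeed, if $d_*>1$, then all tasks of $J$ have $d_i>1$, and Lemma~\ref{lem:load} gives (A). If $d_*\le1$, then $\tau_*$ minimizes $d_i$ in $J$. It fails the slow test at all times from its arrival up to and including its start, by which time all of $J$ has arrived. So Lemma~\ref{lem:key} applies.

Let $\Delta=u-a_J\ge0$. Then $T=\Delta+(a_J+\pi_J)$, so it is enough to show that
\begin{equation}\label{eq:goal}
\Delta\le1/\rho\ \text{ under (A)},\qquad\qquad \Delta-t_*\le2\rho-3\ \text{ under (B)}.
\end{equation}
This is clear if $\Delta=0$, so assume that $\Delta>0$. Just before $u$, the fast machine is either idle or running a minor task.

\medskip\noindent\textbf{Case 1:} The fast machine is idle just before $u$.

Since $\Delta>0$, a task of $J$ is waiting then. So the scheduler is holding back some heavy task $\tau_k$, with $t_k<u\le\delta\pi_k$. Thus $\Delta\le\delta\pi_k\le\delta\le1/\rho$, which settles (A). Under (B), we use that $\tau_*$ fails the slow test at time $t=\max(t_k,t_*)$. With~\eqref{eq:single}, this gives
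\[
t_k+\pi_k\le\C^t<\frac{t+\sigma_*}{\rho}\le\frac{t_k+d_*}{\rho}\le t_k+\frac1\rho .
\]
So $\Delta\le\delta\pi_k\le\delta/\rho$, and~\eqref{eq:goal} follows from~\eqref{eq:param}.

\medskip
In the remaining cases a minor task $\tau_b$ runs during $[s,u)$, where $s\ge\delta\pi_b$. All of $J$ arrives after time $s$, since the scheduler would otherwise not have chosen $\tau_b$.

\medskip\noindent\textbf{Case 2:} $d_b\le1/\rho$.

By~\eqref{eq:single} we have $\Delta\le\pi_b\le1/\rho^2$. Also $t_*\ge s\ge\delta\pi_b$, so $\Delta-t_*\le(1-\delta)/\rho^2$. Again~\eqref{eq:goal} follows from~\eqref{eq:param}.

\medskip\noindent\textbf{Case 3:} $d_b>1/\rho$.

Here we bound $T$ directly. Split $J\cup\{\tau_b\}$ into the set $E$ of tasks with level at most $1/\rho$ and the set $L$ of the others. Since $c_b<d_b/\rho\le1/\rho$, we have $\tau_b\in E$. All tasks of $E$ have $d_i\ge d_b>1/\rho$, so $\pi_E\le1/\rho$ by Lemma~\ref{lem:load}. All tasks of $L$ arrive after $s$ and have $d_i>\rho c_i>1$, so $s+\pi_L\le1$ by the same lemma. (If $L$ is empty, use $s\le t_*\le1$.) Hence $T=s+\pi_L+\pi_E\le1+1/\rho\le\rho$.
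\end{proof}

\begin{remark}
For $\delta=0$, condition~\eqref{eq:param} reads $2\rho^3-3\rho^2-1\ge0$. Let $\xi\approx1.678$ be the real root of this cubic. Then $\eve_{\xi,0}$ is the scheduler of~\cite{SW}, so Theorem~\ref{thm:eve} also contains their result that this particular scheduler is $\xi$-competitive. Case~1 does not arise for it.
\end{remark}

\section{A $1.5$-Competitive Never-Committing Scheduler}\label{sec:nev}

We begin with the lower bound. The adversary uses one long task, and supplies work for the fast machine whenever that task is not on a slow machine.

\begin{proposition}\label{lb:nev}
No deterministic never-committing scheduler has competitive ratio less than $3/2$.
\end{proposition}
\begin{proof}
Let $\eps=1/N$ for a large integer $N$, and release $\tau_1=(2,1,0)$. For $k=1,\dots,2N-1$, release the task $(\infty,\eps,k\eps)$ unless $\tau_1$ is assigned to a slow machine just before time $k\eps$. Running $\tau_1$ on a slow machine and all other tasks on arrival shows that $\C_\opt\le2$. Let $t$ be the time at which the scheduler begins the run of $\tau_1$ that it completes.

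If that run is on a slow machine, no task arrives after time $t$. Putting everything on the fast machine then shows that $\C_\opt\le1+t$. The scheduler needs time at least $t+2\ge\C_\opt+1\ge\frac32\C_\opt$.

If that run is on the fast machine, a task arrives at every multiple of $\eps$ in $(t,2)$. These tasks have total work at least $2-t-\eps$, so the scheduler needs time at least $t+1+(2-t-\eps)=3-\eps$. Let $\eps\to0$.
\end{proof}

For the upper bound, take $\rho=3/2$. A task is \defn{pending} if it has arrived, is unfinished, and has not been sent to a slow machine.

\begin{scheduler}[$\nev$]
At each time, do the following in order:
\begin{itemize}
\item Send every pending task that passes the slow test to a slow machine, discarding any progress on it.
\item Let the fast machine work on the pending task with the largest $d_i$, breaking ties by index.
\end{itemize}
\end{scheduler}

\begin{theorem}\label{thm:nev}
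$\nev$ is $1.5$-competitive.
\end{theorem}
\begin{proof}
Scale time so that $\C_\opt=1$. Tasks on slow machines finish by time $3/2$. Suppose that a task $\tau_*$ finishes on the fast machine at time $T$. Let $[u,T)$ be the longest interval ending at $T$ throughout which the fast machine works on tasks with $d_i\ge d_*$, and let $J$ be the set of tasks that it works on in this interval.

No task of $J$ arrives before $u$: it would be pending just before $u$, and the interval could be extended. So $T\le u+\pi_J\le a_J+\pi_J$. The tasks of $J$ are heavy and arrive before $T$, and $\tau_*$ fails the slow test throughout $[t_*,T)$. Lemma~\ref{lem:key} therefore gives $T\le\max(1,3-\rho)=3/2$.
\end{proof}

\section{Beyond the Massively Parallel Regime}\label{sec:spdp}

We return to the SPDP on $p$ processors, where $\C^t$ and $\C_\opt$ now denote optima for that problem, and we take $\rho=2$. Lemma~\ref{lem:load} still holds, since the optimal schedule in its proof must parallelize all of $J$ and so perform work $p\pi_J$ between times $a_J$ and $x$. Hence Lemma~\ref{lem:double} holds as well.

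\begin{scheduler}[$\ins$ on $p$ processors]
When a task arrives, parallelize it if it is heavy and serialize it otherwise. At each time:
\begin{itemize}
\item Give processors to the serial tasks in decreasing order of remaining work, with tied tasks sharing equally.
\item Give any processors left over to a parallel task.
\end{itemize}
\end{scheduler}

\begin{theorem}\label{thm:spdp}
$\ins$ is $2$-competitive in the SPDP for every $p$.
\end{theorem}
\begin{proof}
Let $T$ be the completion time of $\ins$. Suppose first that a processor is idle just before $T$. (This case is argued as in~\cite{SW}.) Then no parallel task is present, so a serial task $\tau_i$ finishes at $T$. If $\tau_i$ ever ran at less than full speed, then $p$ other serial tasks had at least as much remaining work at that time. Tied tasks run at equal rates, so these tasks would have at least as much remaining work as $\tau_i$ until time $T$, and no processor would be idle. Thus $\tau_i$ always ran at full speed, and $T=d_i\le2\C_\opt$.

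Otherwise, let $[u,T)$ be the longest interval ending at $T$ in which no processor is idle. Then $u$ is an arrival time, and every parallel task that runs in the interval arrives at or after $u$. Let $J$ be the set of those parallel tasks that a fixed optimal schedule serializes. They have $2c_i<d_i\le\C_\opt$, so Lemma~\ref{lem:double} gives $u+\pi_J\le\C_\opt$. (If $J$ is empty, this holds because $u$ is an arrival time.) On every other task that runs in the interval, $\ins$ does no more work than the optimal schedule, whose total work is at most $p\,\C_\opt$. Hence $p(T-u)\le p\pi_J+p\,\C_\opt$, and $T\le2\C_\opt$.
\end{proof}

Together with the two lower bounds in Appendix~\ref{app}, this completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{The Lower Bounds of Kuszmaul and Westover}\label{app}

The following constructions are from~\cite{KW}; see also~\cite[Appendix B]{SW}. In both, $\eps>0$ is small.

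\begin{proposition}\label{lb:ins}
No deterministic instantly-committing scheduler has competitive ratio less than $2$.
\end{proposition}
\begin{proof}
Release $\tau_i=(2^i,2^{i-1},i\eps)$ for $i=1,\dots,n$, stopping as soon as the scheduler chooses a slow machine. The first $i$ tasks can be finished by time $2^{i-1}(1+\eps)$, by putting only $\tau_i$ on the fast machine. If the scheduler chooses a slow machine for $\tau_i$, it needs time at least $2^i$, and its ratio is at least $2/(1+\eps)$. If it never chooses one, it needs time at least $2^n-1$, and its ratio is at least $(2-2^{1-n})/(1+\eps)$. Let $n\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proposition}\label{lb:eve}
No deterministic eventually-committing scheduler has competitive ratio less than $\phi$.
\end{proposition}
\begin{proof}
Release $\tau_1=(\phi,1,0)$, which alone has optimum $1$. To have ratio less than $\phi$, the scheduler must start it on the fast machine at some time $s<\phi-1$. Now release $(\infty,\phi-s-\eps,s+\eps)$. Running $\tau_1$ on a slow machine shows that $\C_\opt\le\phi$, while the scheduler needs time at least $1+\phi-\eps=\phi^2-\eps$. Let $\eps\to0$.
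\end{proof}

\end{document}
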